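\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\title{The optimal oversampling factor for Bernoulli and subgaussian ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{{\it MSC-classification:} 60B20, 60F10, 46B09, 94A12}

\section{Introduction}

The uniform uncertainty principle (UUP), or restricted isometry property,
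goes back to Cand\`es and Tao \cite{CT1,CT2}. It requires a normalized
$k\times n$ matrix to preserve, up to a factor $1\pm\theta$, the squared
norm of every vector with at most $m$ non-zero coordinates. Mendelson,
Pajor and Tomczak-Jaegermann (\cite{MPT}, Theorem 2.4; see also
\cite{BDDW}) proved that a matrix with independent isotropic $\psi_2$ rows
of constant $\alpha$ has this property, with high probability, once
\begin{equation}\label{old}
k\ge C\alpha^4\theta^{-2}\,m\log(en/m).
\end{equation}
Jeong, Li, Plan and Yilmaz \cite{JLPY} later replaced $\alpha^4$ by
$\alpha^2\log\alpha$.

The true size of the constant has been studied from two directions. For
Gaussian matrices, explicit sufficient conditions were obtained in
\cite{CT2,BCT,BT1,BT2,St}; these are one-sided estimates. Two-sided
asymptotics were obtained by Cai, Jiang and Li \cite{CJL} for Gaussian
matrices with $\theta\to0$ and $m=o((\log n)^{1/3}/\log\log n)$, and upper
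estimates for other distributions by Hu, Keita and Fu \cite{HKF}. The
closest work is that of Dong, Jiang, Pham and Yao \cite{DJPY}. For {\em
fixed} $m$ and independent subgaussian entries they describe the threshold
by a variational problem, which they solve in the Gaussian case. They treat
growing $m$ for Gaussian Wigner matrices, but not for measurement matrices.

In this note we find the exact threshold when $m\to\infty$ and $m=o(n)$,
for every subgaussian distribution of the entries. For the Bernoulli and
Gaussian ensembles we also find the second-order term, through an estimate
valid for all values of the parameters.

\bigskip

We write $|\cdot|$ for the Euclidean norm and for cardinality, $\|\cdot\|$
for the operator norm, and $g$ for a standard Gaussian variable. The set of
unit vectors in $\R^n$ with at most $m$ non-zero coordinates is $U_m$. The
vector $x_J$ agrees with $x$ on $J$ and vanishes elsewhere. The letters
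$c,C$ denote positive constants that may differ at each occurrence, and
$a\asymp b$ means $cb\le a\le Cb$. Throughout,
$$
L=\log(en/m),\qquad I(\theta)=\tfrac12\big(\theta-\log(1+\theta)\big)
\quad(\theta>-1).
$$

\begin{Definition}
For a $k\times n$ matrix $\Gamma$ let
$$
\theta_m^+=\max_{x\in U_m}\frac{|\Gamma x|^2}{k}-1,\qquad
\theta_m^-=1-\min_{x\in U_m}\frac{|\Gamma x|^2}{k},
$$
and $\theta_m=\max(\theta_m^+,\theta_m^-)$. We say that $\Gamma$ satisfies
$uup(\theta,\lambda)$, the UUP with accuracy $\theta$ and oversampling
factor $\lambda$, if $\theta_m\le\theta$ for $m=\lfloor k/\lambda\rfloor$.
\end{Definition}

The estimate (\ref{old}) shows that a logarithmic oversampling factor
suffices for Bernoulli matrices at every accuracy, which answered a
question of Cand\`es and Tao. We consider the sharp form of that question.

\begin{Question}
Let $\Gamma$ have independent, identically distributed entries and let
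$0<\theta<1$. What is the smallest $\lambda$ for which
$uup(\theta,\lambda)$ holds with probability close to $1$?
\end{Question}

Theorem \ref{main} shows that the threshold is $k\sim mL/I_\sigma(\theta)$.
Here $\sigma^2$ is the optimal subgaussian variance proxy of the entries,
and no other feature of their distribution matters. The function $I_\sigma$
equals $I$ up to the critical accuracy $1/(\sigma^2-1)$ and is affine
beyond it. For Bernoulli and Gaussian matrices, Theorem \ref{sharp} gives
$$
k\,I(\theta)=m\big(L+\tfrac12\log L\big)+O(m+L),
$$
with an absolute constant in the error term. In the range of Corollary
\ref{lambda}, the optimal oversampling factor is therefore
\begin{equation}\label{answer}
\lambda=\frac{2\log(n/k)+3\log\log(n/k)}{\theta-\log(1+\theta)}+O_\theta(1).
\end{equation}
For Gaussian matrices, a sufficient condition of this shape is contained in
the union bound of \cite{BCT} (see \cite{BT2}). We show that both of its
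terms are necessary, and that they are the same for random signs.

Two cases are not settled here. When $m/n$ tends to a positive limit we do
not identify the limit of $k/n$ at the threshold; the relative width of the
window in Theorem \ref{sharp} is $O(1/L+1/m)$. Also, the results require
independent entries, with the exception of Theorem \ref{sharp}(i).

\section{Subgaussian ensembles and a planting lemma}

Let $\xi$ have mean zero and variance one. The entries of $\Gamma$ are
independent copies of $\xi$, and its rows are $X_1,\dots,X_k$. Put
$$
\Lambda(s)=\log\E e^{s\xi},\qquad
\sigma^2=\sup_{s\ne0}\frac{2\Lambda(s)}{s^2}\in[1,\infty].
$$
Thus $\xi$ is subgaussian exactly when $\sigma<\infty$, and then
\begin{equation}\label{subg}
\E e^{\inr{X_i,y}}\le e^{\sigma^2|y|^2/2}\qquad(y\in\R^n).
\end{equation}
Gaussian, Bernoulli and uniform variables have $\sigma=1$. For
$\sigma<\infty$ define
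$$
I_\sigma(\theta)=\tfrac12\sup_{t<\sigma^{-2}}\big(t(1+\theta)+\log(1-t)\big).
$$
Then $I_1=I$, with the supremum attained at $t=\theta/(1+\theta)$. In
general, with $\bar\theta=1/(\sigma^2-1)\in(0,\infty]$,
\begin{equation}\label{Isigma}
I_\sigma(\theta)=\begin{cases}I(\theta),&-1<\theta\le\bar\theta,\\
I(\bar\theta)+(\theta-\bar\theta)/(2\sigma^2),&\theta>\bar\theta.\end{cases}
\end{equation}

We collect some elementary facts. Since
$I(w\theta)=\frac{w^2}2\int_0^\theta\frac{s\,ds}{1+ws}$, for
$0<\theta\le2$ and $0\le w\le1$ we have
\begin{equation}\label{Ibounds}
\frac{\theta^2}{12}\le I(\theta)\le\frac{\theta^2}4,\qquad
w^2I(\theta)\le I(w\theta)\le w\Big(1-\frac{1-w}3\Big)I(\theta).
\end{equation}
If $\E e^{sS}\le e^{bs^2/2}$ for all $s$, then the identity
$e^{tz^2/2}=\E e^{\sqrt t\,gz}$ gives
\begin{equation}\label{lin}
\E e^{t(a+S)^2/2}\le(1-tb)^{-1/2}\exp\Big(\frac{ta^2}{2(1-tb)}\Big)
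\qquad(t\ge0,\ tb<1).
\end{equation}
For $S=\sqrt b\,g$ there is equality, also when $t<0$. By concavity of
$\log^2$ on $[e,\infty)$, every random variable $Z$ satisfies
\begin{equation}\label{jensen}
\E Z^2\le\big(1+\log\E e^{|Z|}\big)^2.
\end{equation}
Bernstein's inequality (see \cite{V}) states that independent $Z_i$ with
$\|Z_i\|_{\psi_1}\le b$ satisfy
\begin{equation}\label{bern}
\Pp\Big(\Big|\sum_{i=1}^k(Z_i-\E Z_i)\Big|>ks\Big)
\le2\exp\big(-ck\min(s^2/b^2,s/b)\big).
\end{equation}
Finally, for $0<\delta\le1/2$ the sphere $S^{m-1}$ has a $\delta$-net
$\mathcal N$ with $|\mathcal N|\le(1+2/\delta)^m$, and for every symmetric
matrix $B$,
\begin{equation}\label{net}
(1-2\delta^2)\|B\|\le\max_{u\in\mathcal N}|\inr{Bu,u}|.
\end{equation}
Indeed, take $u$ within $\delta$ of an eigenvector $v$ whose eigenvalue has
modulus $\|B\|$, and decompose $u$ along $v$ and $v^\perp$.

\medskip

To prove that the UUP fails we must find $m$ unusual columns of $\Gamma$.
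The next lemma says that it suffices to exhibit a distribution of unusual
$k\times m$ matrices whose marginal densities are not too large. Its proof
adapts the planting proof of the spread lemma given by Mossel, Niles-Weed,
Sun and Zadik \cite{MNSZ}. For fixed $m$, the importance of constraining
all marginals appears in \cite{DJPY}.

Let $P$ be the law of a $k\times m$ matrix whose entries are independent
copies of $\xi$, and let $Q$ be a probability measure with density $f$ with
respect to $P$. For $J\subset\{1,\dots,m\}$, let $f_J$ be obtained from $f$
by integrating out, under $P$, the columns outside $J$. We say that a
$k\times m$ matrix $W$ is {\em $\ell$-contained} in $\Gamma$ if, after at
most $\ell$ of its columns are deleted, the others are columns of $\Gamma$
with distinct indices.

\begin{Lemma}\label{plant}
Let $N=\lfloor n/m\rfloor\ge1$. Let $G$ be a Borel set of $k\times m$
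matrices with $Q(G)>0$, and suppose that
$$
\sum_{|J|>\ell}N^{-|J|}f_J(W)\le\Delta\qquad\mbox{for all }W\in G.
$$
If $F$ is an event determined by $\Gamma$, on which no element of $G$ is
$\ell$-contained in $\Gamma$, then $\Pp(F)\le2\sqrt\Delta/Q(G)$.
\end{Lemma}

\proof Label $mN$ of the columns of $\Gamma$ as $Y_{j,a}$, with
$1\le j\le m$ and $1\le a\le N$. Let $W$ have law $Q$ and be independent of
$\Gamma$, and call its columns $Y_{1,0},\dots,Y_{m,0}$. For
$\mathbf a\in\{0,\dots,N\}^m$ let $Y_{\mathbf a}$ be the matrix with columns
$Y_{j,a_j}$, and set
$$
Z=(N+1)^{-m}\sum_{\mathbf a}(f1_G)(Y_{\mathbf a}).
$$
Write $\E_0$ for the expectation when $W$ has law $P$ instead. Under $\E_0$
the $N+1$ columns with a given first index are exchangeable, so for $s>0$,
$$
\Pp(W\in G,\ Z\le s)=\E_0\,(f1_G)(W)1_{\{Z\le s\}}=\E_0\,Z1_{\{Z\le s\}}\le s.
$$
Let $Z'$ be the contribution to $Z$ of those $\mathbf a$ with more than
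$\ell$ zero coordinates. Grouping the terms by their set $J$ of zero
coordinates gives $\E(Z'\,|\,W)\le\Delta$ whenever $W\in G$. On $F$ we have
$Z=Z'$. Since $F$ is independent of $W$, Markov's inequality yields
$\Pp(F)Q(G)\le s+\Delta/s$. Now optimize over $s$.
\endproof

\section{The threshold for a general ensemble}

In this section the law of $\xi$ is fixed, and all limits are taken along a
sequence of triples $(k,m,n)$ with $m\to\infty$ and $n/m\to\infty$.
Constants may depend on $\xi$ and on the bounds in the hypotheses. To prove
that a probability tends to $1$ we may, and will, pass to subsequences.

\begin{Theorem}\label{main}
Assume that $\rho=mL/k$ is bounded. If $\sigma<\infty$, then
$\theta_m^\pm>0$ with probability tending to $1$, and
$$
\frac{I_\sigma(\theta_m^+)}{\rho}\to1,\qquad
\frac{I(-\theta_m^-)}{\rho}\to1\qquad\mbox{in probability.}
$$
If $\sigma=\infty$ and $\rho\asymp1$, then $\theta_m^+\to\infty$ in
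probability.
\end{Theorem}

Since $I(-\theta)\ge I(\theta)\ge I_\sigma(\theta)$ for $0<\theta<1$, the
UUP is decided by $\theta_m^+$, and we obtain the following.

\begin{Corollary}
Let $\sigma<\infty$, let $\theta\in(0,1)$ be allowed to vary with $n$, and
assume that $kI_\sigma(\theta)/(mL)\to a\in(0,\infty)$. Then
$\Pp(\theta_m\le\theta)$ tends to $1$ if $a>1$, and to $0$ if $a<1$.
\end{Corollary}

Let us compare this with (\ref{old}). For $0<\theta<1$,
$$
1/I_\sigma(\theta)\asymp\theta^{-2}+\sigma^2\theta^{-1}
$$
with absolute constants, and $\sigma\asymp\alpha$. So the subgaussian
constant does not multiply $\theta^{-2}$, as it does in \cite{MPT,JLPY}.
As $\theta\to0$ every ensemble has the threshold $4\theta^{-2}mL$, and if
$\sigma^2\le2$ the threshold is the Gaussian one for all $\theta\in(0,1)$.
The affine part of $I_\sigma$ comes from $O(L)$ exceptional rows. A
comparable change from universal to localized behavior occurs in the large
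deviations of the top eigenvalue of a Wigner matrix \cite{GH,AGH}.

\subsection{The upper estimate}

\begin{Proposition}\label{upper}
Let $\sigma<\infty$. Suppose that $t$ stays in a compact subset of
$(-\infty,\sigma^{-2})$ and that $kt^2\asymp mL$. For every $\eps>0$, with
probability tending to $1$,
$$
t|\Gamma x|^2+k\log(1-t)\le2(1+\eps)mL\qquad\mbox{for all }x\in U_m.
$$
\end{Proposition}

A plain union bound does not suffice, because $\inr{X_i,x}$ is far from
Gaussian when $x$ has large coordinates. However, there are few ways to
place those coordinates, so their contribution is typical for all $x$ at
once. We condition on it and apply the central limit theorem to the rest.

\medskip

\proof Fix a small $\delta>0$ and a $\delta$-net $\mathcal N$ of $S^{m-1}$.
Let $\mathcal M\subset U_m$ consist of the vectors obtained by placing the
coordinates of some $u\in\mathcal N$, in order, on some $m$-subset of
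$\{1,\dots,n\}$. There are at most $(3/\delta)^me^{mL}$ such choices. By
(\ref{bern}) and (\ref{net}), $\theta_m\le C|t|$ with probability tending
to $1$, where $C$ does not depend on $\delta$. On this event, replacing
$x\in U_m$ by a point of $\mathcal M$ at distance at most $\delta$, in the
same $m$-dimensional coordinate subspace, changes $t|\Gamma x|^2$ by at most
$2\delta|t|k\theta_m\le C\delta mL$. So we need only consider
$x\in\mathcal M$.

Write $u=u'+u''$, where $u'$ retains the coordinates of modulus greater
than $m^{-1/4}$, and split $x=x'+x''$ accordingly. For independent copies
$\xi_j$ of $\xi$ put $S'=\sum u_j'\xi_j$, $S''=\sum u_j''\xi_j$,
$v=|u''|^2$, and
$$
F_u(s,a)=\log\E\exp\big(s(a+S'')^2/2\big).
$$
Let $F_v^0$ be the same function with $\sqrt v\,g$ in place of $S''$. Choose
$t_0<0<t_1<t_1+\tau<\sigma^{-2}$ with $t\in[t_0,t_1]$ throughout. By
(\ref{lin}) for $s\ge0$ and Jensen's inequality for $s<0$,
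\begin{equation}\label{Fbound}
|F_u(s,a)|\le C|s|(1+a^2)\qquad(t_0\le s\le t_1+\tau).
\end{equation}
We claim that, uniformly in $u$,
\begin{equation}\label{claim}
\E F_u(t,S')\le-\tfrac12\log(1-t)+o(t^2).
\end{equation}

The derivative $\partial_s^2F_u(s,a)$ is the variance of $Z=(a+S'')^2/2$
under the law tilted by $e^{sZ}$. Under this law $e^{\tau Z}$ has mean
$e^{F_u(s+\tau,a)-F_u(s,a)}$. Hence (\ref{jensen}) and (\ref{Fbound}) give
$$
0\le\partial_s^2F_u(s,a)\le C(1+a^2)^2\qquad(t_0\le s\le t_1),
$$
and the same holds for $F_v^0$. Since $\|u''\|_\infty\le m^{-1/4}$,
Lindeberg's theorem shows that $S''$ converges in law to $\sqrt{v_0}\,g$
along any subsequence on which $v\to v_0$. For bounded $a$ the variables
$Z^je^{sZ}$, $j\le2$, $s\le t_1$, are uniformly integrable by
(\ref{Fbound}). Thus $\partial_s^2F_u-\partial_s^2F_v^0\to0$, uniformly in
$u$, in $s\in[t_0,t_1]$ and in $|a|\le R$, for each $R$. The functions $F_u$
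and $F_v^0$ have the same value and the same first derivative at $s=0$, and
$(1+S'^2)^2$ is uniformly integrable. By Taylor's formula,
$$
\E|F_u(t,S')-F_v^0(t,S')|=o(t^2).
$$
Finally, by the equality case of (\ref{lin}) and the convexity of
$v\mapsto-\log(1-tv)$,
$$
\E F_v^0(t,S')=-\frac12\log(1-tv)+\frac{t(1-v)}{2(1-tv)}\le-\frac12\log(1-t).
$$
This proves (\ref{claim}).

The vector $u'$ has at most $\sqrt m$ non-zero coordinates, so there are at
most $(3/\delta)^mn^{\sqrt m}=e^{o(mL)}$ pairs $(u,x')$. By (\ref{Fbound}),
(\ref{claim}) and (\ref{bern}), each of them satisfies
\begin{equation}\label{stage1}
\sum_{i=1}^kF_u(t,\inr{X_i,x'})\le-\frac k2\log(1-t)+\delta kt^2
\end{equation}
outside an event of probability $2e^{-c_\delta mL}$. So, with probability
tending to $1$, all of them do. The left side of (\ref{stage1}) is the
logarithm of the conditional expectation of $\exp(t|\Gamma x|^2/2)$, given
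the columns in the support of $x'$. By Markov's inequality,
$t|\Gamma x|^2/2$ exceeds it by more than $(1+\delta)mL$ with probability at
most $e^{-(1+\delta)mL}$. A union bound over $\mathcal M$ completes the
proof, once $\delta$ is small enough.
\endproof

\subsection{The lower estimate}

Call $x$ {\em flat on $A$} if it equals $|A|^{-1/2}$ on $A$ and vanishes
elsewhere.

\begin{Proposition}\label{lower}
Let $\sigma<\infty$. Suppose that $\theta$ stays in a compact subset of
$(-1,\infty)$ and that $kI(\theta)/(mL)\to a\in(0,1)$. For every $\eps>0$,
with probability tending to $1$ there is a vector $x$, flat on a set $A$
with $(1-\eps)m\le|A|\le m$, such that
$$
\big|\,|\Gamma x|^2/k-1-\theta\,\big|\le\eps|\theta|.
$$
\end{Proposition}

We plant rows whose normalized sum is approximately $N(0,1+\theta)$. The
normalizations below are chosen so as to include the case $\theta\to0$.

\medskip

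\proof Assume $\theta\to\theta_0$, and note that $k\theta^2\asymp mL$. Put
$$
\Psi(\theta,z)=\theta^{-2}\big((1+\theta z)\log(1+\theta z)-\theta z\big),
\qquad\Psi(0,z)=z^2/2.
$$
This function is continuous on $\{1+\theta z>0\}$. If $\theta_0\ne0$, let
$1+\theta_0\phi_*$ be the density of $N(0,1+\theta_0)$ with respect to
$N(0,1)$. If $\theta_0=0$, let $\phi_*(s)=(s^2-1)/2$. In both cases
$$
\E\phi_*(g)=0,\qquad\E g^2\phi_*(g)=1,\qquad
\E\Psi(\theta_0,\phi_*(g))=\kappa:=\lim I(\theta)/\theta^2.
$$
Fix $a<a'<1$. There is a bounded continuous $\phi$ with $\E\phi(g)=0$ and
$$
\inf(1+\theta_0\phi)>0,\qquad|\E g^2\phi(g)-1|<\eps/4,\qquad
\E\Psi(\theta_0,\phi(g))<a'\kappa/a.
$$
Indeed, take $\phi=(1-\tau)(\phi_*\chi-\E(\phi_*\chi)(g))$, where $\tau>0$
is small and $\chi$ is a continuous cutoff equal to $1$ on a sufficiently
long interval, and use dominated convergence.

Let $\nu$ be the law of $\xi$. For $z\in\R^m$ put
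$S_J(z)=|J|^{-1/2}\sum_{j\in J}z_j$ and $S=S_{\{1,\dots,m\}}$. Let $\mu$ have
density
$$
p=1+\theta\Big(\phi(S)-\int\phi(S)\,d\nu^m\Big)
$$
with respect to $\nu^m$. By the central limit theorem, for large $m$ we have
$p\ge c$ and $|p-1|\le C|\theta|$. The same theorem shows that the relative
entropy $d_m=\int p\log p\,d\nu^m$ satisfies $kd_m\le a'mL$, and that
$\int S^2d\mu$ is within $\eps|\theta|/3$ of $1+\theta$. If
$|J|\ge(1-\delta)m$, then $\int(S_J-S)^2d\nu^m\le2\delta$, and so
$|\int(S_J^2-S^2)(p-1)\,d\nu^m|\le C|\theta|\sqrt\delta$. We may therefore
fix $0<\delta\le\min(\eps,1/2)$ such that
\begin{equation}\label{second}
\Big|\int S_J^2\,d\mu-1-\theta\Big|\le\eps|\theta|/2
\qquad\mbox{whenever }|J|\ge(1-\delta)m.
\end{equation}

Let $d_j$ be the relative entropy with respect to $\nu^j$ of the marginal of
$\mu$ on $j$ coordinates. As $\mu$ is exchangeable, the chain rule and the
convexity of relative entropy show that $d_{j+1}-d_j$ is non-decreasing.
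Hence $d_j\le(j/m)d_m$; this is Han's inequality (see \cite{BLM}).

Let $Q$ be the law of a matrix $W$ with $k$ independent rows $W_i$ of law
$\mu$. Under $Q$, the variable $\log f_J$ is a sum of $k$ independent terms
bounded by $C|\theta|$, and its mean is $kd_{|J|}\le a'|J|L$. Let $G$ be the
set of $W$ for which
$$
\log f_J(W)\le a'|J|L+\tfrac12(1-a')\delta mL\qquad\mbox{for all }J,
$$
and
$$
\Big|\frac1k\sum_{i=1}^kS_J(W_i)^2-1-\theta\Big|\le\eps|\theta|
\qquad\mbox{for all $J$ with }|J|\ge(1-\delta)m.
$$
Since $p\le C$, the variables $S_J^2$ have bounded $\psi_1$ norms under
$\mu$. By (\ref{bern}) and (\ref{second}), each of these conditions fails
with probability at most $2e^{-ck\theta^2}$. There are at most $2^{m+1}$ of
them, so $Q(G)\to1$. As $\log N\ge L-2$, on $G$ we have
$$
\sum_{|J|>\delta m}N^{-|J|}f_J\le2^m\exp\big(-\tfrac13(1-a')\delta mL\big)\to0.
$$
By Lemma \ref{plant}, with probability tending to $1$ some $W\in G$ is
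$\delta m$-contained in $\Gamma$. The flat vector on the shared columns has
the required property.
\endproof

The second mechanism simply selects the columns that have a large sum over
the first few rows.

\begin{Lemma}\label{select}
Let $0<\tau<\sigma\le\infty$ and $0<\beta<1$. There is an integer $r=O(L)$
with the following property. With probability tending to $1$, there is a set
$A_0$ of $\lceil me^{(1-\beta)L}\rceil$ indices, determined by
$X_1,\dots,X_r$, such that every $x$ flat on a set $A\subset A_0$ satisfies
$$
\sum_{i=1}^r\inr{X_i,x}^2\ge(2-o(1))\,\tau^2\beta|A|L.
$$
\end{Lemma}

\proof Let $\Lambda^*\ge0$ be the Legendre transform of $\Lambda$. Since
$\Lambda^{**}=\Lambda$ and $\tau<\sigma$, there is $b\neq0$ with
$\Lambda^*(b)<b^2/(2\tau^2)$. Replacing $\xi$ by $-\xi$ if necessary, assume
$b>0$. Cram\'er's theorem, which needs no moment assumption (\cite{DZ},
Corollary 2.2.19), gives
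$$
\liminf_{r\to\infty}r^{-1}\log\Pp(\xi_1+\dots+\xi_r\ge br)\ge-\Lambda^*(b).
$$
Take $r=\lfloor2\tau^2\beta L/b^2\rfloor$ and call a column good if its first
$r$ entries have sum at least $br$. The number of good columns is binomial
with mean at least $me^{(1-\beta+c)L}$. So with probability tending to $1$
there are enough of them to form $A_0$. By the Cauchy--Schwarz inequality,
$\sum_{i\le r}\inr{X_i,x}^2\ge r^{-1}(\sum_{i\le r}\inr{X_i,x})^2\ge b^2r|A|$.
\endproof

\noindent{\bf Proof of Theorem \ref{main}.}\ \ Since $m\to\infty$ and $\rho$
is bounded, $L=o(k)$. If $\sigma=\infty$, Lemma \ref{select} with
$\beta=1/2$, $|A|=m$ and arbitrarily large $\tau$ gives the assertion. Let
now $\sigma<\infty$, $\rho\to\rho_0$ and $0<\eps<1$.

Let $\theta$ be either of the two solutions of
$I_\sigma(\theta)=(1+\eps)\rho$. It stays in a compact subset of
$(-1,\infty)$, and $\theta^2\asymp\rho$. Put
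$t=\min(\theta/(1+\theta),t_1)$, where $t_1<\sigma^{-2}$ is fixed and
sufficiently close to $\sigma^{-2}$. Then $t$ has the sign of $\theta$,
$kt^2\asymp mL$, and
$$
t(1+\theta)+\log(1-t)\ge(2+\eps)\rho.
$$
Indeed, the left side equals $2I_\sigma(\theta)$ unless $t=t_1$. In that
case $\rho$ is bounded below and the loss is at most
$(\sigma^{-2}-t_1)(1+\theta)$. Proposition \ref{upper}, with $\eps/3$, now
shows that with probability tending to $1$ all the numbers
$|\Gamma x|^2/k-1$, $x\in U_m$, lie between the two solutions. This gives
both upper estimates.

Next apply Proposition \ref{lower}, with arbitrarily small error, to the two
solutions of $I(\theta)=(1-\eps)\rho$. This gives the lower estimate for
$\theta_m^-$, and also that for $\theta_m^+$ if $\sigma=1$ or
$\rho_0\le I(\bar\theta)$.

In the remaining case put $\beta=1-I(\bar\theta)/\rho_0\in(0,1)$, and fix
$0<\tau<\sigma$ and $0<\theta<\bar\theta$. Apply Lemma \ref{select} and
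condition on the first $r$ rows. The other rows, restricted to $A_0$, form a
matrix of independent copies of $\xi$, and
$$
\frac{(k-r)I(\theta)}{m\log(e|A_0|/m)}\to\frac{I(\theta)}{I(\bar\theta)}<1.
$$
Proposition \ref{lower} for this matrix gives a flat $x\in U_m$ supported in
$A_0$. Adding the contributions of the two groups of rows,
$$
|\Gamma x|^2/k\ge1+(1-\eps)(\theta+2\tau^2\beta\rho_0)-o(1).
$$
Let $\eps\to0$, $\theta\to\bar\theta$ and $\tau\to\sigma$, and observe that
$I_\sigma(\bar\theta+2\sigma^2\beta\rho_0)=\rho_0$ by (\ref{Isigma}).
\endproof

\section{Bernoulli and Gaussian ensembles}

From now on $\sigma=1$, all constants are absolute, and
$$
H=m\big(L+\tfrac12\log L\big),\qquad\eta=\frac1m+\frac1L.
$$
Note that $mL\le H\le\frac32mL$ and $mL\eta=m+L$.

\begin{Theorem}\label{sharp}
There is an absolute constant $C$ such that for all $1\le m\le n$, $k\ge1$,
$0<\theta<1$ and $u\ge0$, and for every $\xi$ with $\sigma=1$:
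\begin{description}
\item{(i)} If $kI(\theta)\ge H+10m+2u$, then
$\Pp(\theta_m>\theta)\le e^{-m-u}$.
\item{(ii)} If $kI(\theta)\le H-C(m+L)$, then
$\Pp(\theta_m\le\theta)\le e^{-m-L}$.
\end{description}
Part (i) holds for any independent isotropic rows that satisfy
(\ref{subg}) with $\sigma=1$.
\end{Theorem}

The term $\frac m2\log L$ is the entropy of $S^{m-1}$ at scale $L^{-1/2}$.
In (i) it is the cost of a net. To recover it in (ii), we plant a random
direction instead of a flat one.

\subsection{The upper estimate}

\noindent{\bf Proof of Theorem \ref{sharp}(i).}\ \ For a unit vector $x$ put
$S=\inr{X_i,x}$. By (\ref{lin}) and Markov's inequality,
$\Pp(|\Gamma x|^2/k\ge1+\theta)\le e^{-kI(\theta)}$. Expanding (\ref{subg})
at the origin gives $\E S^3=0$ and $\E S^4\le3$. So $1-S^2$ is centered, is
at most $1$ and has variance at most $2$. Bennett's inequality (see
\cite{BLM}) gives
$$
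\Pp(|\Gamma x|^2/k\le1-\theta)\le
\exp\big(-k[(2+\theta)\log(1+\theta/2)-\theta]\big)\le e^{-kI(\theta)}.
$$
The last step holds because both exponents vanish to second order at $0$,
and their second derivatives satisfy $1/(2+\theta)\ge1/(2(1+\theta)^2)$.
(These one-vector bounds are of the type introduced in \cite{A}.)

Apply (\ref{net}) on each $m$-subset of the coordinates with
$\delta^2=1/(8L)$, so that $|\mathcal N|\le(7\sqrt L)^m$. By
(\ref{Ibounds}), $I((1-2\delta^2)\theta)\ge(1-1/(2L))I(\theta)$. Hence
$$
\Pp(\theta_m>\theta)\le2\cdot7^me^{H}
\exp\Big(-\Big(1-\frac1{2L}\Big)(H+10m+2u)\Big).
$$
The right side is at most $2\cdot7^me^{-17m/4-u}\le e^{-m-u}$.
\endproof

\subsection{The lower estimate}

Let $0<\vartheta\le2$ and $t=\vartheta/(1+\vartheta)\le2/3$. Fix
$\delta=1/100$ and let
$$
V=\{x\in S^{m-1}:\ x_j>0\mbox{ and }|mx_j^2-1|\le\delta\mbox{ for all }j\}.
$$
For $x\in V$ let $\mu_x$ be the probability measure on $\R^m$ with density
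$e^{t\inr{z,x}^2/2}/M(x)$ with respect to $\nu^m$, where $\nu$ is the law of
$\xi$. We first check that $\mu_x$ resembles
$N(0,\Id+\vartheta\,x\otimes x)$.

\begin{Lemma}\label{tilt}
Let $x\in V$, let $Z$ have law $\mu_x$, and put $\Sigma=\E\,Z\otimes Z$.
Then $\|\inr{Z,y}\|_{\psi_2}\le C|y|$ for all $y$, and
$$
M(x)\ge(1-t)^{-1/2}e^{-C\vartheta^2/m},\qquad
\|\Sigma-\Id-\vartheta\,x\otimes x\|\le C\vartheta/m.
$$
\end{Lemma}

\proof Since $M(x)\ge1$, H\"older's inequality with exponents $5$ and $5/4$,
together with (\ref{lin}), gives $\E e^{\inr{Z,y}}\le Ce^{5|y|^2/2}$. This
proves the first assertion.

Let $R(s)=s^2/2-\Lambda(s)$. For all real $s$,
\begin{equation}\label{R}
0\le R(s)\le Cs^4,\qquad|R'(s)|\le C|s|^3,\qquad|R''(s)|\le Cs^2.
\end{equation}
For $|s|\le1$ this is Taylor's formula, because $\E\xi^3=0$ and
$|\Lambda^{(4)}|\le C$ on $[-1,1]$. For $|s|>1$, we have
$0\le\Lambda(s)\le s^2/2$, and convexity gives
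$|\Lambda'(s)|\le\Lambda(2s)/|s|\le2|s|$. Moreover, under the law tilted by
$e^{s\xi}$ the mean of $e^{|s\xi|}$ is at most $2e^{2s^2}$, so
$0\le\Lambda''(s)\le Cs^2$ by (\ref{jensen}).

Let $\gamma$ have law $N(0,1+\vartheta)$ and put
$\Xi=\sum_jR(\sqrt t\,\gamma x_j)$, so that $0\le\Xi\le Ct^2\gamma^4/m$. The
identity $e^{t\inr{z,x}^2/2}=\E e^{\sqrt t\,g\inr{z,x}}$ gives
$M(x)=(1-t)^{-1/2}\E e^{-\Xi}$, and Jensen's inequality gives the bound on
$M(x)$.

The same identity describes $Z$ as a mixture. First draw $\gamma$ from its
law reweighted by $e^{-\Xi}$. Then draw independent coordinates, the $j$th
from $\nu$ tilted by $e^{s_jz_j}$, where $s_j=\sqrt t\,\gamma x_j$. These
coordinates have means $b_j=\Lambda'(s_j)$ and variances $\Lambda''(s_j)$.
By (\ref{R}),
$$
|b-\sqrt t\,\gamma x|\le Ct^{3/2}|\gamma|^3/m,\qquad
|\Lambda''(s_j)-1|\le Ct\gamma^2/m.
$$
Under the reweighted law, $\gamma$ has bounded sixth moment and second
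moment $1+\vartheta+O(1/m)$. Now $\Sigma$ is the mean of
$b\otimes b+\mathrm{diag}(\Lambda''(s_j))$, and $t(1+\vartheta)=\vartheta$,
so the last assertion follows.
\endproof

\begin{Proposition}\label{fine}
Let $c_0=1/12500$. There are absolute constants $K,K',\eta_0>0$ such that if
$\eta\le\eta_0$, $0<\vartheta\le2$, $k\vartheta^2\ge c_0mL$ and
$kI(\vartheta)\le H-K(m+L)$, then
$$
\Pp\big(\theta_m^+<\vartheta(1-K'\eta)\big)\le e^{-m-L}.
$$
\end{Proposition}

\proof Put $h=kI(\vartheta)$. Then $h\asymp k\vartheta^2\asymp mL$, and
$k\ge m$ if $\eta_0$ is small. Let $\pi$ be the uniform probability measure
on $V$. Let $Q$ be the law of the matrix $W$ obtained by drawing $x$ from
$\pi$ and then $k$ independent rows from $\mu_x$. Write
$B=W^*W/k-\Id$.

We begin by choosing $G$. Given $x$, put $B_0=B-\vartheta\,x\otimes x$.
Lemma \ref{tilt}, (\ref{bern}) and (\ref{net}) show that, with probability
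at least $1/2$,
$$
\|B_0\|\le C\sqrt{\frac mk}+\frac{C\vartheta}m\le C\vartheta\sqrt\eta,\qquad
|\inr{B_0x,x}|\le\frac C{\sqrt k}+\frac{C\vartheta}m\le C\vartheta\eta.
$$
For a unit vector $z$ let $D=1-\inr{x,z}^2$. The trace norm of
$z\otimes z-x\otimes x$ is $2\sqrt D$, so
$|\inr{B_0z,z}|\le C\vartheta(\eta+\sqrt{\eta D})$. Therefore
\begin{equation}\label{good}
|\inr{Bz,z}-\vartheta(1-D)|\le\vartheta(\delta D+C_1\eta)
\qquad\mbox{for all }z\in S^{m-1}.
\end{equation}
Let $G$ be the closed set of matrices $W$ that satisfy (\ref{good}) for some
$x\in V$. Then $Q(G)\ge1/2$.

Next we bound the marginal densities. Fix $W\in G$, a corresponding $x$, and
a non-empty set $J$, and put $q=|J|/m$. We have
$f_J=\int f_J^y\,d\pi(y)$, where $f_J^y$ is the marginal density when the
rows have law $\mu_y$. For $y\in V$ put
$$
p=|y_J|^2\le2q,\qquad z=\frac{y_J}{|y_J|},\qquad
s=\frac{\vartheta p}{1+\vartheta p}.
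$$
Integrate out the other columns row by row, using (\ref{lin}) with $b=1-p$.
Since $1-s=(1-t)/(1-tb)$ and $s=tp/(1-tb)$, the bound on $M(y)$ gives
$$
\log f_J^y(W)\le CL+\frac k2\Big(\log(1-s)+s\big(1+\inr{Bz,z}\big)\Big).
$$
Insert (\ref{good}), and use the variational formula for $I=I_1$ together
with $ks\vartheta/2\le k\vartheta^2q\le12qh$. This yields
\begin{equation}\label{fy}
\log f_J^y(W)\le CL+kI(\vartheta(1-D))+12qh(\delta D+C_1\eta).
\end{equation}
As $z$ is supported in $J$, we have $1-D\le|x_J|^2$. This implies first that
$D\ge(1-\delta)(1-q)$, and then that
$$
1-D\le q+\delta\min(q,1-q)\le q\big(1+2\delta(1-q)\big)\le q(1+3\delta D).
$$
By (\ref{Ibounds}), $kI(\vartheta(1-D))\le qh(1+3\delta D-D/3)$. Since
$15\delta<1/6$, (\ref{fy}) becomes
$$
\log f_J^y(W)\le CL+qh(1+C\eta-D/6).
$$
Furthermore, $\inr{x,z}\ge0$ gives $|x-z|^2\le2D$, while
$$
|y-z|^2=2(1-\sqrt p)\le2(1+\delta)(1-q)\le2.1\,D.
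$$
Thus $|x-y|^2+1-q\le11D$, and
\begin{equation}\label{fy2}
\log f_J^y(W)\le CL+q\big(h+C(m+L)\big)-cq\,mL\big(1-q+|x-y|^2\big).
\end{equation}

The cone over $V$ contains the cube $[1,1+\delta/3]^m$, which lies in a
centered ball of volume at most $C^m$. So $V$ has normalized spherical
measure at least $c^m$. A cap of Euclidean radius $r$ has normalized measure
at most $(Cr)^{m-1}$. Integrating this bound and using Jensen's inequality,
$$
\int e^{-cq\,mL|x-y|^2}d\pi(y)\le\Big(\int e^{-c\,mL|x-y|^2}d\pi(y)\Big)^q
\le\big(C^mL^{-(m-1)/2}\big)^q.
$$
Combine this with (\ref{fy2}), with $\log N\ge L-2$ and with the assumption
on $h$. We obtain constants $C_2,c_2>0$, independent of $K$, such that
\begin{equation}\label{final}
\log\big(N^{-|J|}f_J(W)\big)\le C_2L-q(K-C_2)(m+L)-c_2\,q(1-q)mL.
\end{equation}

Take $K=3C_2+10$, and $\ell=K_1m\eta=K_1(1+m/L)$ with $K_1\ge1$. By
(\ref{final}), the sets with $q\ge1/2$ contribute at most
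$2^me^{-5(m+L)}\le e^{-4(m+L)}$ to the sum in Lemma \ref{plant}. For
$\ell<j<m/2$ and $\eta_0$ small we have
$\binom mj\le(eL)^j\le e^{c_2jL/4}$. So the remaining sets contribute at most
$$
\sum_{j>\ell}e^{C_2L-c_2jL/4}\le2e^{C_2L-c_2K_1(m+L)/4}\le e^{-4(m+L)},
$$
provided $K_1$ is a large enough absolute constant. Hence we may take
$\Delta=2e^{-4(m+L)}$, and then $2\sqrt\Delta/Q(G)\le e^{-m-L}$.

Finally, suppose that $W\in G$ is $\ell$-contained in $\Gamma$, and let $J$
index the deleted columns. For $z=x_{J^c}/|x_{J^c}|$ we have
$D=|x_J|^2\le2K_1\eta<1$, and (\ref{good}) gives
$\theta_m^+\ge\inr{Bz,z}\ge\vartheta(1-K'\eta)$. Lemma \ref{plant} completes
the proof.
\endproof

\noindent{\bf Proof of Theorem \ref{sharp}(ii).}\ \ The hypothesis forces
$\eta\le3/(2C)$. By choosing $C$ large we may therefore assume that $m$ and
$L$ exceed any given absolute constant.

Suppose first that $k\le c_0mL$. From $\E\xi^4\le3$ we get
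$\E\xi_+=\frac12\E|\xi|\ge1/(2\sqrt3)$. Since also
$\E\xi_+\le a+\Pp(\xi\ge a)^{1/2}$, we have $\Pp(\xi\ge a)\ge a$ for
$a=1/25$. Let $r=\min(k,\lfloor L/8\rfloor)$. The number of columns whose
first $r$ entries are all at least $a$ is binomial with mean at least
$na^r\ge me^{L/2-1}$. By Chernoff's bound it is at least $m$, outside an
event of probability $e^{-m-L}$. The flat vector on $m$ such columns
satisfies $|\Gamma x|^2\ge a^2rm>2k$, because $c_0=a^2/20$. Hence
$\theta_m>1$.

Now suppose that $k>c_0mL$. Let $\vartheta$ be the largest number in $(0,2]$
with $kI(\vartheta)\le H-K(m+L)$. Either $\vartheta=2$, or equality holds and
$k\vartheta^2\ge4kI(\vartheta)\ge2mL$. In both cases Proposition \ref{fine}
applies, and it remains to check that $\vartheta(1-K'\eta)>\theta$. This is
clear if $\vartheta=2$. Otherwise, by (\ref{Ibounds}),
$$
kI\big(\vartheta(1-K'\eta)\big)\ge(1-2K'\eta)\big(H-K(m+L)\big)
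\ge H-(K+3K')(m+L),
$$
which exceeds $kI(\theta)$ when $C>K+3K'$.
\endproof

\subsection{The oversampling factor}

We can now make (\ref{answer}) precise.

\begin{Corollary}\label{lambda}
Let $\Gamma$ be a Bernoulli or Gaussian matrix, or more generally let
$\sigma=1$. Fix $0<\theta<1$, let $n/k\to\infty$ with $k\ge\log^2(n/k)$, and
put
$$
\lambda_0=\frac{2\log(n/k)+3\log\log(n/k)}{\theta-\log(1+\theta)}.
$$
There is a constant $C_\theta$, depending only on $\theta$, such that with
probability tending to $1$ the matrix $\Gamma$ satisfies
$uup(\theta,\lambda_0+C_\theta)$ and does not satisfy
$uup(\theta,\lambda_0-C_\theta)$.
\end{Corollary}

\proof Fix $b\in\R$ and let $m=\lfloor k/(\lambda_0+b)\rfloor$. Since
$\lambda_0^2/k=O_\theta(1)$, we have $m\to\infty$ and
$k/m=\lambda_0+b+O_\theta(1)$. Consequently
$L=\log(n/k)+\log\log(n/k)+O_\theta(1)$ and $L/m=O_\theta(1)$, so that
$$
\frac{kI(\theta)-H}m=bI(\theta)+O_\theta(1).
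$$
For $n/k$ large enough, all these error terms are bounded independently of
$b$. Apply Theorem \ref{sharp} with $b=\pm C_\theta$.
\endproof

\end{document}
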